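\documentclass[fleqn,reqno,11pt,a4paper]{amsart}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\bigl\langle #1 \bigr\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Steady rimming flows under small gravity]{A short proof of the local uniqueness of steady rimming flows under small gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fourth-order thin-film equation for a capillary-driven rimming flow in a rotating cylinder of length $\ell$, with a gravity parameter $0<\delta\ll1$. Joussen, Laudien, Lienstromberg and Vel\'azquez showed that exactly one steady state of prescribed mass lies near the constant film. This holds even for $\frac{\ell}{\pi}\in\Z$, where the steady states for $\delta=0$ form a continuum.

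We give a direct proof of their theorem. One linear estimate and one test function take the place of the Lyapunov--Schmidt reduction and of the analysis of its Taylor coefficients. The argument yields uniqueness among weak solutions, in a neighbourhood for the supremum norm, and without any symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with steady \emph{rimming flows}, in which a layer of viscous fluid is carried along the inside of a horizontal cylinder that turns about its axis. Let the cylinder have radius one and length $\ell>0$, and denote the angle by $\theta\in\T=\R/2\pi\Z$ and the axial variable by $z$. For thin layers dominated by surface tension, the film height $h>0$ is modelled by
\begin{equation}\label{eq:evolution}
    h_t+h_\theta+\gamma\dv\bigl(h^3\nabla(\Delta h+h)\bigr)=\delta\bigl(h^3\cos\theta\bigr)_\theta,
    \qquad \theta\in\T,\ 0<z<\ell,
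\end{equation}
see \cite{Puk05,JLLV26}. The parameters $\gamma>0$ and $\delta\geq0$ measure surface tension and gravity, and the term $h_\theta$ comes from the rotation. At the ends of the cylinder one prescribes $h_z=h_{zzz}=0$. The mean value $m$ of $h$ is conserved and is called the mass.

For $\delta=0$ the constant $h\equiv m$ is a steady state. If $\frac{\ell}{\pi}\in\Z$, then so is $m+a\cos z$ for every $|a|<m$. The question is which of these steady states persist when a small amount of gravity is added.

\subsection{Further literature on rimming flows}

A survey of the physics is given in \cite{ST11}. Most rigorous results deal with films that do not depend on $z$. We mention \cite{CPT10} for weak solutions, and \cite{KLV24} for steady states and Hopf bifurcations in a model with hydrostatic pressure.

Equation \eqref{eq:evolution} goes back to Pukhnachov \cite{Puk05}, who used periodic conditions in $z$. As reported in \cite{JLLV26}, an argument in \cite[Proposition 1]{Puk05} suggests that a whole curve of steady states persists for $\frac{\ell}{\pi}\in\Z$. Joussen, Laudien, Lienstromberg and Vel\'azquez proved in \cite[Theorem 5.7]{JLLV26} that, near the constant, only one does. They went on to study its stability for $\ell\neq\pi$ and the slow dynamics for $\ell=\pi$, which we do not revisit.

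Their proof of uniqueness is the only one we are aware of. For $\frac{\ell}{\pi}\in\Z$ it uses a Lyapunov--Schmidt reduction to a scalar analytic equation $f(a,\delta)=0$. Four infinite families of Taylor coefficients of $f$ are shown to vanish, one of them by means of an induction over the order \cite[Lemma 5.8 and Corollary 5.9]{JLLV26}. The third derivative $\partial_a\partial_\delta^2f(0,0)$ is then computed and found to be positive.

\subsection{Main results of the paper}

In Section \ref{sec:notation} we fix the notation and invert the linearised operator by Fourier series.

In Section \ref{sec:steady} we state and prove Theorem \ref{thm:main}, which contains \cite[Theorem 5.7]{JLLV26}. A steady state $h_\delta(\theta)$ is obtained on the circle, where the linearisation is invertible. Given any other steady state $h$ near $m$, the linear estimate shows that
\begin{equation*}
    h-h_\delta=a\cos z+\delta a\,\varphi(\theta)\cos z+\text{smaller terms}
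\end{equation*}
with an explicit function $\varphi$, and that $h=h_\delta$ if $a=0$. Testing the equation with $(m+a\cos z)^{-2}$ then shows that $a=0$. No reduced equation is constructed, and nothing is differentiated with respect to $a$.

Several ingredients are not new. The construction and expansion of $h_\delta$ follow \cite{JLLV26}, which builds on earlier work for the cross-section; compare also \cite[Theorem 2.1]{KLV24}. The mode $\cos z$ is split off in \cite{JLLV26} as well, and $\varphi(\theta)\cos z$ appears there as $\partial_a\partial_\delta v(0,0)$. The multiplier $h^{-2}$ is the one behind the entropy estimate of Bernis and Friedman \cite{BF90}. What we add is the direct estimate for $h-h_\delta$, and the use of this multiplier at the profile $m+a\cos z$ instead of at the solution.

\section{Notation and functional setting}\label{sec:notation}

\noindent\textsc{Reflection. }
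As in \cite{JLLV26}, we extend $h$ evenly across the ends of the cylinder and work on the torus $\Omega\coloneqq\T\times(\R/2\ell\Z)$. We keep the variable $z$, whereas \cite{JLLV26} uses $\zeta=\frac{\pi}{\ell}z$. We write $\langle\,\cdot\,\rangle$ for the mean value over $\Omega$. By a \emph{steady state of mass $m$} we mean a function $h\in H^3(\Omega)$ with $\langle h\rangle=m$ that solves
\begin{equation}\label{eq:steady}
    h_\theta+\gamma\dv\bigl(h^3\nabla(\Delta h+h)\bigr)=\delta\bigl(h^3\cos\theta\bigr)_\theta
\end{equation}
in the sense of distributions on $\Omega$. This is meaningful since $H^3(\Omega)\hookrightarrow L_\infty(\Omega)$. The steady states of \cite{JLLV26} are those that also belong to $H^4(\Omega)$ and are even in $z$.

\medskip
\noindent\textsc{Constants. }
We fix $\gamma,\ell,m>0$ and put $\kappa\coloneqq\gamma m^3$. The constants $c,C>0$ and those implied by $\Ocal(\cdot)$ depend on $\gamma,\ell,m$ only. Unless a space is named, $\Ocal(\cdot)$ refers to the supremum norm.

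\medskip
\noindent\textsc{The linearised operator. }
The linearisation of \eqref{eq:steady} at $h\equiv m$, $\delta=0$ is
\begin{equation*}
    Lu\coloneqq u_\theta+\kappa\Delta(\Delta u+u).
\end{equation*}
It multiplies $\ee^{\ii(k\theta+\xi z)}$, where $k\in\Z$ and $\xi\in\frac{\pi}{\ell}\Z$, by
\begin{equation*}
    \sigma(k,\xi)=\ii k+\kappa\mu(\mu-1),\qquad \mu\coloneqq k^2+\xi^2.
\end{equation*}
This vanishes exactly when $k=0$ and $\xi\in\{0,\pm1\}$. Hence $\ker L$ is spanned by $1,\cos z,\sin z$ if $\frac{\ell}{\pi}\in\Z$, and by $1$ otherwise. The frequencies are discrete and $|\sigma|/\mu^2\to\kappa$ as $\mu\to\infty$, so that
\begin{equation}\label{eq:symbol}
    |\sigma(k,\xi)|\geq c\,(1+\mu)^2\qquad\text{whenever }\sigma(k,\xi)\neq0.
\end{equation}

\begin{lemma}[Linear estimate]\label{lem:linear}
Let $r\in H^3(\Omega)$ be $L_2$-orthogonal to $\ker L$, and let $Lr=\dv f$ with $f\in L_2(\Omega;\R^2)$. Then $\norm{r}_{H^3}\leq C\norm{f}_{L_2}$.
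\end{lemma}

\begin{proof}
The Fourier coefficients satisfy $|\sigma|\,|\hat r|\leq\mu^{1/2}|\hat f|$, and $\hat r=0$ where $\sigma=0$. By \eqref{eq:symbol} we get $(1+\mu)^{3/2}|\hat r|\leq C|\hat f|$, and Parseval's identity gives the claim.
\end{proof}

To invert $L$ on single modes, we use the identity
\begin{equation}\label{eq:mode}
    (\partial_\theta+\lambda)\bigl(k\cos(k\theta)-\lambda\sin(k\theta)\bigr)=-(k^2+\lambda^2)\sin(k\theta),
    \qquad k\in\Z,\ \lambda\in\R.
\end{equation}

\section{Positive stationary solutions for small gravity}\label{sec:steady}

\begin{theorem}[Existence and local uniqueness, cf.\ {\cite[Theorem 5.7]{JLLV26}}]\label{thm:main}
Let $\gamma,\ell,m>0$. There are $\delta_0,\eps_0>0$ and positive steady states $h_\delta\in H^4(\Omega)$ of mass $m$, for $0\leq\delta<\delta_0$, such that the following holds.
\begin{enumerate}
    \item[(i)] For $0<\delta<\delta_0$, the function $h_\delta$ is the one and only steady state $h$ of mass $m$ with $\norm{h-m}_{L_\infty}<\eps_0$. If $\frac{\ell}{\pi}\notin\Z$, this is also true for $\delta=0$.
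    \item[(ii)] $h_\delta$ does not depend on $z$.
    \item[(iii)] The map $\delta\mapsto h_\delta\in H^4(\T)$ is of class $C^\infty$.
    \item[(iv)] With a remainder in $H^4(\T)$,
    \begin{equation*}
        h_\delta=m+\delta m^3\cos\theta
        +\delta^2\,\frac{3m^5\cos(2\theta)-18\gamma m^8\sin(2\theta)}{2(1+36\gamma^2m^6)}+\Ocal(\delta^3).
    \end{equation*}
\end{enumerate}
\end{theorem}

The neighbourhood in (i) is independent of $\delta$ and contains an $H^4$-ball around $m$, so (i) implies the uniqueness shown in \cite{JLLV26}. The case $\delta=0$, $\frac{\ell}{\pi}\in\Z$ has to be left out of (i), here as there, because of the steady states $m+a\cos z$.

We first construct $h_\delta$ and then prove its uniqueness.

\begin{proof}[Proof of existence and of properties \textup{(ii)--(iv)}]
We seek $h_\delta=m+u(\theta)$ with $u$ of mean zero. Then \eqref{eq:steady} reads
\begin{equation*}
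    F(u,\delta)\coloneqq u'+\gamma\bigl((m+u)^3(u'''+u')\bigr)'-\delta\bigl((m+u)^3\cos\theta\bigr)'=0.
\end{equation*}
Let a dot indicate mean zero. Since $H^1(\T)$ is an algebra, $F\colon\dot H^4(\T)\times\R\to\dot L_2(\T)$ is a continuous polynomial map, and $F(0,0)=0$. The derivative $D_uF(0,0)$ is the restriction of $L$ to $\dot H^4(\T)$. It is an isomorphism by \eqref{eq:symbol}, because $\sigma(k,0)\neq0$ for $k\neq0$. The implicit function theorem provides a $C^\infty$-curve of zeros
\begin{equation*}
    u=\delta u_1+\delta^2u_2+\Ocal(\delta^3)\quad\text{in }\dot H^4(\T),
\end{equation*}
and $h_\delta=m+u$ is positive for small $\delta$. This gives (ii) and (iii).

The terms of order $\delta$ yield $Lu_1=-m^3\sin\theta$, so $u_1=m^3\cos\theta$. As $u_1'''+u_1'=0$, the terms of order $\delta^2$ yield
\begin{equation*}
    Lu_2=\bigl(3m^2u_1\cos\theta\bigr)'=-3m^5\sin(2\theta).
\end{equation*}
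On $\cos(2\theta)$ and $\sin(2\theta)$ we have $L=\partial_\theta+12\kappa$. Thus \eqref{eq:mode} gives
\begin{equation*}
    u_2=\frac{3m^5}{4+144\kappa^2}\bigl(2\cos(2\theta)-12\kappa\sin(2\theta)\bigr),
\end{equation*}
which is (iv).
\end{proof}

\begin{proof}[Proof of property \textup{(i)}]
Let $h$ be a steady state of mass $m$, where $\delta>0$ or $\frac{\ell}{\pi}\notin\Z$. We show that $h=h_\delta$ as soon as
\begin{equation*}
    \eps\coloneqq\delta+\norm{h-m}_{L_\infty}
\end{equation*}
lies below a threshold depending only on $\gamma,\ell,m$. Property (i) follows by taking for $\eps_0$ half of this threshold, and $\delta_0\leq\eps_0$ so small that $\norm{h_\delta-m}_{L_\infty}<\eps_0$ for $\delta<\delta_0$.

\medskip
\noindent\textbf{Step 1: The difference of the two steady states. }
We put
\begin{equation*}
    w\coloneqq h-h_\delta,\qquad p\coloneqq\Delta w+w,\qquad q\coloneqq\delta\cos\theta-\gamma(h_\delta'''+h_\delta').
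\end{equation*}
Subtracting equation \eqref{eq:steady} for $h_\delta$ from that for $h$, we obtain
\begin{equation}\label{eq:difference}
    w_\theta+\gamma\dv(h^3\nabla p)=\bigl((h^3-h_\delta^3)\,q\bigr)_\theta.
\end{equation}
By (iv) and $H^4(\T)\hookrightarrow C^3(\T)$, we have $w=\Ocal(\eps)$ and $q=\delta\cos\theta+\Ocal(\delta^2)$. Therefore
\begin{equation}\label{eq:forcing}
    (h^3-h_\delta^3)\,q=(h^2+hh_\delta+h_\delta^2)\,q\,w=\delta\bigl(3m^2\cos\theta+\Ocal(\eps)\bigr)\,w.
\end{equation}

The function $w$ has mean zero, and \eqref{eq:steady} is invariant under translations in $z$. After such a translation, the orthogonal projection of $w$ onto $\ker L$ is $a\cos z$, with a number $a=\Ocal(\eps)$. If $\frac{\ell}{\pi}\notin\Z$, then $a=0$ and all terms containing $a$ below are absent. We write
\begin{equation}\label{eq:splitting}
    w=a\cos z+\delta a\,\varphi(\theta)\cos z+r,
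    \qquad
    \varphi(\theta)\coloneqq\frac{3m^2}{1+4\kappa^2}\,(\cos\theta-2\kappa\sin\theta).
\end{equation}
Since $\varphi$ has mean zero, $r$ is orthogonal to $\ker L$. Since $\Delta(\varphi\cos z)=-2\varphi\cos z$, we have
\begin{equation}\label{eq:pressure}
    p=-\delta a\,\varphi\cos z+\Delta r+r,
\end{equation}
and, by \eqref{eq:mode},
\begin{equation}\label{eq:corrector}
    L(\varphi\cos z)=(\varphi'+2\kappa\varphi)\cos z=\bigl(3m^2\cos\theta\cos z\bigr)_\theta.
\end{equation}

\medskip
\noindent\textbf{Step 2: Estimate of the remainder. }
We have $Lw=w_\theta+\gamma\dv(m^3\nabla p)$. Hence \eqref{eq:difference}, \eqref{eq:splitting} and \eqref{eq:corrector} give
\begin{equation*}
    Lr=\gamma\dv\bigl((m^3-h^3)\nabla p\bigr)+g_\theta,
    \qquad
    g\coloneqq(h^3-h_\delta^3)\,q-3m^2\delta a\cos\theta\cos z.
\end{equation*}
From \eqref{eq:pressure} we see that
\begin{equation*}
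    \norm{(m^3-h^3)\nabla p}_{L_2}\leq C\eps\bigl(\delta|a|+\norm{r}_{H^3}\bigr).
\end{equation*}
From \eqref{eq:forcing}, \eqref{eq:splitting} and $\delta\leq\eps$ we see that, pointwise,
\begin{equation*}
    |g|\leq C\delta\,|w-a\cos z|+C\eps\delta\,|w|\leq C\eps\bigl(\delta|a|+|r|\bigr).
\end{equation*}
Lemma \ref{lem:linear} thus yields $\norm{r}_{H^3}\leq C\eps\bigl(\delta|a|+\norm{r}_{H^3}\bigr)$. For small $\eps$ the last term can be absorbed, and
\begin{equation}\label{eq:remainder}
    \norm{r}_{H^3}\leq C\eps\delta|a|.
\end{equation}
In particular, $a=0$ implies $w=0$. It remains to exclude $a\neq0$, in which case $\frac{\ell}{\pi}\in\Z$ and $\delta>0$.

\medskip
\noindent\textbf{Step 3: The test function. }
Suppose that $a\neq0$, and let $b(z)\coloneqq m+a\cos z$. Then $b=m+\Ocal(\eps)$ is positive. We test \eqref{eq:difference} with $b^{-2}$. All $\theta$-derivatives drop out, and $(b^{-2})_z=2a\,b^{-3}\sin z$, so that $\mean{(h/b)^3p_z\sin z}=0$. Moreover,
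\begin{equation*}
    \mean{p_z\sin z}=-\mean{p\cos z}=-\mean{w\,(\Delta+1)\cos z}=0.
\end{equation*}
Subtracting these two identities, we find
\begin{equation}\label{eq:flux}
    \mean{\bigl((h/b)^3-1\bigr)\,p_z\sin z}=0.
\end{equation}
Both factors are known to leading order. By (iv), \eqref{eq:splitting} and \eqref{eq:remainder}, together with $H^3(\Omega)\hookrightarrow L_\infty(\Omega)$, we have $h=b+\delta m^3\cos\theta+\Ocal(\eps\delta)$. Using also \eqref{eq:pressure}, we obtain
\begin{align*}
    (h/b)^3-1&=\delta\bigl(3m^2\cos\theta+\Ocal(\eps)\bigr) &&\text{in }L_\infty(\Omega),\\
    p_z&=\delta a\bigl(\varphi\sin z+\Ocal(\eps)\bigr) &&\text{in }L_2(\Omega).
\end{align*}
We insert this into \eqref{eq:flux} and divide by $\delta^2a\neq0$. The result is
\begin{equation*}
    0=3m^2\mean{\varphi\cos\theta\,\sin^2z}+\Ocal(\eps)=\frac{9m^4}{4(1+4\kappa^2)}+\Ocal(\eps),
\end{equation*}
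which is impossible for small $\eps$. Hence $a=0$ and $h=h_\delta$.
\end{proof}

\begin{remark}
A neighbourhood that is independent of $\delta$ must allow for $|a|\gg\delta$, and this dictates the test function. With $\cos z$ in place of $b^{-2}$, the first factor in \eqref{eq:flux} would be $(h/m)^3-1$, which has size $|a|+\delta$. Its product with the remainder \eqref{eq:remainder} could then exceed the main term $\delta^2|a|$. Dividing the mobility $h^3$ by $b^3$ removes all pure powers of $a$ from this factor at once. This is what replaces the inductive proof in \cite{JLLV26} that $\partial_a^k\partial_\delta f(0,0)=0$ for every $k$.
\end{remark}

\end{document}
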